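# Hardy components of localized vector fields on analytic hypersurfaces: uniqueness and optimal stability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gerhards, Huang and Kegeles described how one Hardy component of a vector field on the sphere determines the other when the field is tangent and divergence-free on an open set. We prove their theorem on every compact connected real-analytic hypersurface of $\mathbb R^d$, $d\ge3$. We also determine the exact order of conditional stability of this correspondence, which is new even for the sphere. In the $C^\infty$ category, uniqueness holds generically but fails on some strictly convex surfaces arbitrarily close to the sphere.

## 1. Results

Let $M\subset\mathbb R^d$, $d=n+1\ge3$, be a smooth compact connected hypersurface without boundary. Let $\Omega_+$ be its interior, $\Omega_-$ its exterior, and $\nu$ its outward normal. We use complex scalars and bilinear pairings; the real statements follow by taking real and imaginary parts. The norm of $H^s(M)$ is $\|\cdot\|_s$.

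The Hardy space $\mathcal H_\pm$ consists of the $L^2$ boundary values of gradients of harmonic functions in $\Omega_\pm$, the functions vanishing at infinity in the exterior case. Every $L^2$ vector field on $M$ has a unique Hardy–Hodge decomposition [BGK]
$$f=f_++f_-+f_{df},\qquad f_\pm\in\mathcal H_\pm,$$
where $f_{df}$ is tangent and divergence-free. The decomposition is orthogonal only on spheres. Throughout, $f_\pm$ denote these components, not the orthogonal projections.

Write $f_T$ for the tangential part of $f$. For a nonempty open set $\Sigma\subset M$, put
$$\delta(f)=\|f\cdot\nu\|_{L^2(\Sigma)}+\sup\big\{|\langle f_T,\nabla_M\varphi\rangle|:\varphi\in C_c^\infty(\Sigma),\ \|\varphi\|_1\le1\big\}.$$
Then $\mathcal L_\Sigma=\{f:\delta(f)=0\}$ is the space of fields that are tangent and divergence-free on $\Sigma$. Since $\delta(f)\le2\|f\|_{L^2(\Sigma)}$, it contains all fields vanishing on $\Sigma$. Set $\mathcal D_\pm=\{f_\pm:f\in\mathcal L_\Sigma\}$.

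### Previous results

Uniqueness under a localization constraint goes back to [BHLSW] for the plane and [G] for the sphere. The main theorem of Gerhards, Huang and Kegeles [GHK] concerns the sphere, with $\overline\Sigma\ne M$. It characterizes $\mathcal D_\pm$ and gives a formula for the bijection $f_+\mapsto f_-$. They also show that $\mathcal D_\pm$ are dense and not closed, and that the bijection is closed and unbounded. Under an a priori bound they obtain weak convergence of reconstructions, without an explicit rate. Their uniqueness proof extends a surface-harmonic function constantly along rays, which is special to the sphere.

Gerhards and Huang [GH] subsequently studied approximation in $\mathcal D_\pm$ on $\mathbb S^2$. Huang, Gerhards and Ren [HGR] proved a logarithmic stability estimate on $\mathbb S^2$ for a related separation problem, in which $f_{df}=0$ and $f_+$ extends harmonically to a larger ball. I know of no earlier version of the theorem of [GHK] for a non-spherical closed surface, nor of a sharp stability estimate for its bijection.

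### New results

Say that $M$ has **property (U)** if $\mathcal H_\pm\cap\mathcal L_\Sigma=\{0\}$ for both signs and every nonempty open $\Sigma$. Equivalently, either Hardy component of a field in $\mathcal L_\Sigma$ determines the other. Let $\Lambda_\pm$ be the nonnegative Dirichlet-to-Neumann operators of $\Omega_\pm$, and put
$$G_\pm w=\nabla_Mw\pm(\Lambda_\pm w)\nu .$$
Thus $\mathcal H_\pm=G_\pm H^1(M)$.

**Theorem 1.** *Every real-analytic $M$ has property (U). If also $\overline\Sigma\ne M$, then:*

1. *$\mathcal D_\pm$ is dense and not closed in $\mathcal H_\pm$. The map $f_+\mapsto f_-$, for $f\in\mathcal L_\Sigma$, is a closed unbounded bijection $\mathcal D_+\to\mathcal D_-$ with unbounded inverse.*
2. *$G_\pm w\in\mathcal D_\pm$ if and only if some $p\in H^1(M)$ satisfies*
$$\Delta_Mp=0,\qquad \Lambda_\mp p=(\Lambda_++\Lambda_-)w\qquad\text{on }\Sigma .$$
*The other Hardy component is then $G_\mp(p-w)$.*

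On the sphere, writing $w$ and $p$ as single layer potentials recovers the theorem of [GHK].

**Theorem 2.** *Let $M$ be real-analytic, $\Sigma$ nonempty and open, $s\ge0$ and $r<s$. Fix either sign and put $e(f)=\|f_\pm\|_{L^2(\Sigma)}+\delta(f)$.*

1. *There is $C$ such that, for all $f\in H^s$ and $\lambda\ge1$,*
$$\|f_\mp\|_r\le Ce^{C\lambda}e(f)+C\lambda^{r-s}\|f_\mp\|_s. \tag{1}$$
2. *If $\overline\Sigma\neq M$, then as $\varepsilon\to0$,*
$$\sup\big\{\|f_\mp\|_r: f\in\mathcal L_\Sigma,\ \|f\|_s\le1,\ \|f_\pm\|_0\le\varepsilon\big\}\asymp\big(\log\tfrac1\varepsilon\big)^{-(s-r)}. \tag{2}$$
*The same holds for the supremum over fields vanishing on $\Sigma$.*
3. *For each real-analytic field $Y$ there are $C$ and $\theta\in(0,1)$ such that, for all $f\in L^2$,*
$$|\langle f_\mp,Y\rangle|\le C\,e(f)^\theta\|f_\mp\|_0^{1-\theta}.$$

Estimate (1) needs the known component only on $\Sigma$, and allows errors in the localization constraint. For the first bounded extremal problem of [GHK], the reconstruction error lies in $\mathcal L_\Sigma$ and has $\|f_+\|_0=O(\varepsilon)$, $\|f_-\|_0=O(1)$ at noise level $\varepsilon$. Theorem 2 therefore improves weak convergence to a logarithmic rate in every negative Sobolev norm, and to a Hölder rate for each spherical harmonic coefficient.

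**Theorem 3.**

1. *Among the $C^\infty$ embeddings of a closed connected $n$-manifold in $\mathbb R^d$, those whose image has property (U) form a residual set.*
2. *For either sign, there are strictly convex $C^\infty$ hypersurfaces, arbitrarily close to the sphere in $C^\infty$, carrying an $L^2$ field that vanishes on a nonempty open set and has $f_\mp=0$ but $f_\pm\ne0$.*

### Method

Property (U) says that $\Lambda_\pm w$ and $\Delta_Mw$ cannot both vanish on an open set unless $G_\pm w=0$. This is an antilocality statement, in the spirit of Liess's theorem on powers of analytic elliptic operators [L]. We test against two families of approximate harmonic functions, continue them analytically to a common complex frequency, and subtract.

The tools are analytic WKB constructions [S], majorants in the style of Wagschal, and the argument behind Kashiwara's watermelon theorem, as used in [DKSU]. The idea of propagating low-frequency estimates with exponentially small remainders is taken from [LL].

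## 2. Preliminaries

We use standard elliptic theory for the Dirichlet problem. In particular, $\Lambda_\pm$ are self-adjoint elliptic pseudodifferential operators with principal symbol $|\xi|$. The kernel of $\Lambda_+$ consists of the constants, and $\Lambda_-$ is invertible. Hence $T=(\Lambda_++\Lambda_-)^{-1}$ is an isomorphism $H^s\to H^{s+1}$.

Write $f=a\nu+\nabla_Mp+f_{df}$ by the Hodge decomposition. Direct substitution gives
$$f_\pm=G_\pm T(\Lambda_\mp p\pm a). \tag{3}$$
Thus $f\mapsto f_\pm$ is bounded on every $H^s$.

In Sections 2–5, $M$ is real-analytic. Fix one side $\Omega$, with Hardy space $\mathcal H$, and let $t$ be the distance from $M$ into $\Omega$. For $h=\nabla u|_M\in\mathcal H$ put
$$w=u|_M,\qquad N=\partial_tu|_M,\qquad g=\Delta_Mw,\qquad F=(N,g).$$
In the interior case we normalize $w$ to have mean zero. For a fixed collar $\mathcal C\subset\Omega$ of $M$ and every real $r$,
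$$\|u\|_{L^2(\mathcal C)}+\|w\|_1\le C\|h\|_0,\qquad \|h\|_r\asymp\|N\|_r+\|g\|_{r-1}. \tag{4}$$
In particular,
$$|\langle F,\varphi\rangle|\le C\|h\|_0\|\varphi\|_{C^1}. \tag{5}$$

Fix a finite analytic atlas whose charts extend to slightly larger ones. For an integer $k\ge1$ define
$$|\varphi|_k=\max_{0\le j\le k}k^{-j}\|D^j\varphi\|_\infty,$$
where $D^j$ runs over the coordinate derivatives of order $j$. We use three facts.

**(a)** Leibniz's rule gives $|\varphi_1\varphi_2|_k\le2^k|\varphi_1|_k|\varphi_2|_k$. On a compact set, a function that is holomorphic and bounded by $B$ in a fixed complex neighbourhood has norm at most $BC^k$, by Cauchy's inequalities.

**(b)** On compact sets, an analytic change of chart changes the norm by a factor of at most $C^k$. Indeed, the Taylor polynomial of degree $k$ at any point is bounded by $e^{nk}|\varphi|_k$ on the unit polydisc about that point. Compose it with the transition map and apply Cauchy's inequalities.

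**(c)** Let $K$ be a compact subset of an open set $U$ in a chart. There are cutoffs $0\le\chi_k\le1$, equal to $1$ near $K$ and supported in a fixed compact subset of $U$, with
$$|\chi_k|_k\le C^k,\qquad\|\chi_k\|_{C^2}\le C.$$
These are Ehrenpreis cutoffs, obtained by convolving a fixed smooth cutoff with $k$ mollifiers of width $c/k$.

## 3. Two families of approximate harmonic functions

Take analytic coordinates $x$ centred at a point of $M$. In the coordinates $(x,t)$, the Euclidean metric is $dt^2+\gamma_{ij}(x,t)\,dx_idx_j$, with analytic coefficients. Rescale $x_1$ by a positive constant so that $\gamma^{11}(0,0)=1$. Put
$$\psi(x)=zx_1+\eta\cdot x+x\cdot x\qquad(z\in\mathbb C,\ \eta\in\mathbb C^n),$$
$$D=\{z:\operatorname{Re}z\ge0,\ 1\le|z|\le3\},\qquad I_\pm=\pm i[1,3].$$
In Sections 3 and 4, the signs label the two roots of the eikonal equation. The side $\Omega$ stays fixed.

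**Lemma 4.** *Let $(\alpha,\beta)$ be $(1,0)$ or $(0,1)$. There are $c>0$, a polydisc $Q$ about $0\in\mathbb C^{n+1}$, and functions $\Psi^\pm(x,t)$, $a^\pm(x,t;\tau)$, $b^\pm(x;\tau)$ with the following properties. They are holomorphic and bounded, uniformly in $\tau\ge1$, for $(x,t)\in Q$ and $(z,\eta)$ in a fixed neighbourhood of $D\times\{0\}$. With $v^\pm=e^{-\tau\Psi^\pm}a^\pm$:*

1. *$\Psi^\pm|_{t=0}=\psi$. For $z\in I_\pm$ and real $(x,t)\in Q$ with $t\ge0$,*
$$\operatorname{Re}\Psi^\pm\ge|x|^2+t/2-|\eta|.$$
2. *With holomorphic remainders, uniform in all variables,*
$$\Delta v^\pm=e^{-\tau\Psi^\pm}O(e^{-c\tau}),\qquad \partial_tv^\pm|_{t=0}-\tau^{-1}\Delta_M(e^{-\tau\psi}b^\pm)=e^{-\tau\psi}O(e^{-c\tau}).$$
3. *On $t=0$, $a^+-a^-=\alpha$ and $b^+-b^-=\beta$. If $(\alpha,\beta)=(1,0)$, then $a^+=\frac12+O(\tau^{-1})$ there.*

**Proof.** *Phases.* By the Cauchy–Kovalevskaya theorem, solve
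$$\partial_t\Psi^\pm=\mp iz\big(z^{-2}\gamma^{jl}\partial_j\Psi^\pm\partial_l\Psi^\pm\big)^{1/2},\qquad\Psi^\pm|_{t=0}=\psi .$$
The radicand equals $1$ at $x=0$, $t=0$, $\eta=0$, and we take the root near $1$. Treat $(z,\eta)$ as additional variables. Uniqueness and compactness of $D$ give a common neighbourhood of existence.

The phases satisfy $\nabla\Psi^\pm\cdot\nabla\Psi^\pm=0$. For $z\in I_\pm$ and $\eta=0$ we have $\partial_t\Psi^\pm(0,0)=|z|\ge1$. Shrinking the neighbourhoods gives assertion 1, and we arrange $|x|\le1$ on $Q$. On $t=0$ we have $\partial_t\Psi^\pm=\pm\mu$, where $\mu$ is bounded away from zero and $\mu^2=-\nabla_M\psi\cdot\nabla_M\psi$.

*Formal amplitudes.* Seek $a^\pm=\sum_{j\ge0}\tau^{-j}a_j^\pm$ and $b^\pm=\sum_{j\ge0}\tau^{-j}b_j^\pm$. Terms with negative index are zero. The equation $\Delta v^\pm=0$ becomes
$$(2\nabla\Psi^\pm\cdot\nabla+\Delta\Psi^\pm)a_j^\pm=\Delta a_{j-1}^\pm .$$
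With $X=2\nabla_M\psi\cdot\nabla_M+\Delta_M\psi$, the conditions on $t=0$ become
$$\mu^2b_j^\pm\mp\mu a_j^\pm=-\partial_ta_{j-1}^\pm-Xb_{j-1}^\pm+\Delta_Mb_{j-2}^\pm,$$
$$a_j^+-a_j^-=\alpha\delta_{j0},\qquad b_j^+-b_j^-=\beta\delta_{j0}.$$
This $4\times4$ system is invertible. Indeed, a homogeneous solution has $a_j^\pm=a$, $b_j^\pm=b$ and $\mu b=a=-a$. For $j=0$ it gives $a_0^+=(\alpha+\mu\beta)/2$ on $t=0$.

Regard $b_j^\pm$ as independent of $t$. Then $W_j=(a_j^+,a_j^-,b_j^+,b_j^-)$ is determined by a recursion
$$\partial_tW_j=\mathcal AW_j+\mathcal BW_{j-1},\qquad W_j|_{t=0}=(\mathcal R_1W_{j-1}+\mathcal R_2W_{j-2})|_{t=0}+\delta_{j0}W^0 .$$
Here $\mathcal A$ has order at most one and contains no $t$-derivative, $\mathcal B$ has order at most two, and $\mathcal R_i$ has order at most $i$. The coefficients and $W^0$ are holomorphic and bounded on a polydisc of radius $2\varrho\le1$, uniformly in $(z,\eta)$.

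*Bounds.* Write $\ll$ for coefficientwise majorization of Taylor series. For $L\ge1$ put
$$\zeta=Lt+x_1+\dots+x_n,\qquad m_j=j!\,(\varrho-\zeta)^{-j-1}.$$
Each coefficient of the recursion is majorized by $C/(2\varrho-\zeta)$, with $C$ independent of $L$. Moreover,
$$\frac{dm_j}{d\zeta}=m_{j+1},\qquad m_j\ll m_{j+1},\qquad\frac{m_j}{2\varrho-\zeta}\ll\frac{m_j}\varrho .$$
The last relation holds because the difference is $(\varrho-\zeta)m_j/(\varrho(2\varrho-\zeta))$, which has nonnegative coefficients.

Consequently, for some $K\ge1$ independent of $L$ and $j$, the operators $\mathcal A,\mathcal B,\mathcal R_i$ send vectors majorized by $m_j$ to vectors majorized by $Km_{j+1}$, $KL^2m_{j+2}$, $KL^im_{j+i}$, respectively. Take $L=2K$. Then take $B\ge1$ so large that
$$LB\ge KB+KL^2,\qquad B^2\ge KLB+KL^2,\qquad W^0\ll Bm_0 .$$
Induction on $j$, and for fixed $j$ on the power of $t$, gives $W_j\ll B^{j+1}m_j$. Hence $|W_j|\le C_0^{j+1}j!$ on a fixed smaller polydisc. The Taylor series converge uniformly, so $W_j$ is also holomorphic in $(z,\eta)$.

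*Truncation.* Sum the formal series over $j\le j_*=\lfloor\tau/(eC_0)\rfloor$. In this range $|\tau^{-j}W_j|\le C_0e^{-j}$. So the sums are bounded, and the factorial bound shows that they equal $W_0+O(\tau^{-1})$. The errors in assertion 2 involve only the terms of index $j_*-1$ and $j_*$. By Cauchy's inequalities they are $O(e^{-c\tau})$ on a smaller polydisc. The two difference conditions hold exactly. ∎

## 4. The propagation estimate

**Proposition 5.** *For every $A>0$ there is $C$ such that*
$$|\langle F,\varphi\rangle|\le C\big(e^{-Ak}\|h\|_0+e^{Ck}\delta(h)\big)|\varphi|_k \tag{6}$$
*for all $h\in\mathcal H$, all integers $k\ge n+2$, and all $\varphi\in C^\infty(M;\mathbb C^2)$.*

**Proof.** Both sides are continuous in $h$, so we may assume that $u$ is smooth up to $M$.

Call an open set $U$ *controlled* if, for every compact $K\subset U$ and every $A$, estimate (6) holds with some $C=C(K,A)$ for all $\varphi$ supported in $K$. By the definition of $\delta$, the set $\Sigma$ is controlled.

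Since $A$ is arbitrary, factors $C^k$ are harmless. In particular, a union of controlled sets is controlled. To see this, cover $K$ by finitely many compact pieces, each lying in a controlled set and a chart. Use the corresponding cutoffs from (c) to write
$$\varphi=\sum_i\varphi\,\chi_k^{(i)}\prod_{j<i}(1-\chi_k^{(j)}),$$
and apply (a).

Let $U$ be the largest controlled set, and suppose $U\ne M$. Since $M$ is connected, there is a coordinate ball in $U$ whose boundary contains a point $x_0\notin U$. Flattening this boundary gives analytic coordinates centred at $x_0$ in which $U$ contains $\{x_1<0\}$ near $0$. We show that a neighbourhood of $x_0$ is controlled, a contradiction.

Apply Lemma 4 in these coordinates. Fix a small $R>0$ such that $\{|x|\le3R,\ |t|\le3R\}$ lies in $Q$ and in the coordinate neighbourhood. For integers $\tau\ge n+2$, let $\chi_\tau$ be a cutoff as in (c), equal to $1$ on $|x|\le R$ and supported in $|x|\le2R$. Define
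$$J^\pm(z,\eta)=\int_M\chi_\tau e^{-\tau\psi}\big(Na^\pm-\tau^{-1}gb^\pm\big)\,dS .$$
These functions are holomorphic near $D\times\{0\}$. Their difference is the entire function
$$J(z,\eta)=\int_M\chi_\tau e^{-\tau\psi}\big(\alpha N-\tau^{-1}\beta g\big)\,dS .$$

**Step 1: decay on $I_\pm$.** There are $c_1,\kappa_0>0$ such that
$$|J^\pm(z,\eta)|\le Ce^{-c_1\tau}\|h\|_0\qquad(z\in I_\pm,\ |\eta|\le\kappa_0). \tag{7}$$

Let $V=\chi_\tau(x)\chi(t)v^\pm$, where $\chi$ is a fixed cutoff equal to $1$ for $t\le R$ and $0$ for $t\ge2R$. Green's formula gives
$$\int_M(NV-w\,\partial_tV)\,dS=\int_\Omega u\,\Delta V .$$
Wherever a derivative of a cutoff is nonzero, $\operatorname{Re}\Psi^\pm\ge\min(R^2,R/2)-|\eta|$. On the whole support, $\operatorname{Re}\Psi^\pm\ge-|\eta|$. For small $\kappa_0$, Lemma 4 therefore gives
$$\Delta V=O(e^{-c_1\tau}),\qquad\partial_tV|_M=\tau^{-1}\Delta_M(\chi_\tau e^{-\tau\psi}b^\pm)+O(e^{-c_1\tau}).$$
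Integrating $\Delta_M$ by parts and using (4) proves (7).

**Step 2: a growth bound.** Let $0<\kappa\le\min(\kappa_0,R)$. We claim that there is $C_\kappa$ such that, with
$$E=\|h\|_0+e^{C_\kappa\tau}\delta(h),$$
the following hold for $|\eta|\le\kappa$:
$$|J^\pm(z,\eta)|\le C_\kappa Ee^{7\kappa\tau}\qquad(z\in D), \tag{8}$$
$$|J(z,\eta)|\le C_\kappa E\exp\Big(7\kappa\tau+\tfrac\tau4\min(\operatorname{Re}z,0)^2\Big)\qquad(|z|\le5). \tag{9}$$

Split each test function using an Ehrenpreis cutoff $\vartheta_\tau(x_1)$, equal to $1$ for $x_1\le-\kappa$ and $0$ for $x_1\ge-\kappa/2$.

The part containing $\vartheta_\tau$ is supported in a fixed compact subset of $U$. By (a)–(c), its norm $|\cdot|_\tau$ is at most $C_\kappa^\tau$. Since $U$ is controlled, (6) with $k=\tau$ and large $A$ bounds its contribution by $C_\kappa E$.

On the support of the other part, $x_1\ge-\kappa$, and hence
$$\operatorname{Re}\psi\ge(\operatorname{Re}z)x_1+x_1^2-\kappa\ge-6\kappa-\tfrac14\min(\operatorname{Re}z,0)^2 .$$
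Apply (5), and absorb the factor $\tau$ from differentiation into $C_\kappa e^{\kappa\tau}$. This proves (8) and (9).

**Step 3: continuation to $z=0$.** The harmonic measures of $I_+$ and $I_-$ in the interior of $D$ have a positive lower bound on the disc $|z-2|\le\frac12$. Apply the two-constants theorem to $J^+$ and $J^-$, using (7) and (8), and subtract. We get
$$|J(z,\eta)|\le C_\kappa Ee^{(7\kappa-c_2)\tau}\qquad(|z-2|\le\tfrac12),$$
where $c_2>0$ is **independent of $\kappa$**.

For $0<\sigma\le1$, estimate (9) bounds $|J|$ by $C_\kappa Ee^{(7\kappa+\sigma^2/4)\tau}$ on the circle $|z-2|=2+\sigma$. Apply Hadamard's three-circles theorem at $z=0$. The weight of the inner circle is
$$\frac{\log(1+\sigma/2)}{\log(4+2\sigma)}\ge\frac\sigma5 .$$
Therefore
$$|J(0,\eta)|\le C_\kappa E\exp\big(\tau(7\kappa+\sigma^2/4-c_2\sigma/5)\big).$$
Choose first $\sigma$ and then $\kappa$ so small that the exponent is negative for both choices of $(\alpha,\beta)$. From now on $\kappa$ is fixed. For some $c_3>0$ we have shown
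$$\Big|\int_M\chi_\tau e^{-\tau(|x|^2+\eta\cdot x)}F\,dS\Big|\le Ce^{-c_3\tau}E\qquad(\eta\in\mathbb C^n,\ |\eta|\le\kappa). \tag{10}$$

**Step 4: general test functions.** For real $y,\xi$ put
$$\widetilde F(y,\xi)=\int_M\chi_\tau e^{-\tau|x-y|^2+i\xi\cdot x}F\,dS .$$
Let $|y|\le\kappa/4$. If $|\xi|\le\kappa\tau/2$, then (10) with $\eta=-2y-i\xi/\tau$ gives $|\widetilde F|\le Ce^{-c_3\tau}E$. If $|\xi|>\kappa\tau/2$, then (5) gives $|\widetilde F|\le C|\xi|\,\|h\|_0$.

Let $\varphi$ be supported in $|x|\le\kappa/8$, and write
$$\varphi(x)=(\tau/\pi)^{n/2}\int_{\mathbb R^n}\chi_\tau(x)\varphi(x)e^{-\tau|x-y|^2}\,dy .$$
The integral over $|y|>\kappa/4$ has $C^1$ norm at most $Ce^{-c\tau}\|\varphi\|_{C^1}$, so (5) applies to it. In the remaining integral, insert the Fourier inversion formula for $\varphi$. This yields
$$|\langle F,\varphi\rangle|\le Ce^{-c_4\tau}E\|\varphi\|_{C^1}+C\tau^{n/2}\|h\|_0\int_{|\xi|>\kappa\tau/2}|\xi|\,|\widehat\varphi(\xi)|\,d\xi .$$

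By (b), we may compute $|\varphi|_k$ in the present chart. Then
$$\|\varphi\|_{C^1}\le Ck|\varphi|_k,\qquad|\widehat\varphi(\xi)|\le C(\sqrt n\,k/|\xi|)^k|\varphi|_k .$$
Take $\tau=mk$ with $m$ a positive integer. For $k\ge n+2$ we obtain
$$|\langle F,\varphi\rangle|\le C\Big[ke^{-c_4mk}E+(mk)^{3n/2+1}\Big(\frac{2\sqrt n}{\kappa m}\Big)^k\|h\|_0\Big]|\varphi|_k .$$
Given $A$, a sufficiently large fixed $m$ makes this imply (6). Thus $\{|x|<\kappa/8\}$ is controlled, contradicting $x_0\notin U$. ∎

## 5. Proofs of Theorems 1 and 2

### The upper bounds

Let $h=f_\mp$. Since $\delta(f_{df})=0$, we have $\delta(h)\le2e(f)$.

Let $\Pi_k$ be the spectral projection of $\sqrt{-\Delta_M}$ onto $[0,k]$. The function $\cosh(t\sqrt{-\Delta_M})\Pi_k\varphi$ is harmonic on the analytic product manifold $M\times(-1,1)$. Its $L^2$ norm is at most $2e^k\|\varphi\|_0$. Interior analytic estimates for elliptic equations therefore give
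$$|\Pi_k\varphi|_k\le C^k\|\varphi\|_0 .$$
Proposition 5, with $A$ large, now implies
$$\|\Pi_kF\|_0\le C\big(e^{-k}\|h\|_0+e^{Ck}\delta(h)\big).$$
Splitting $F$ into low and high frequencies and using (4) gives
$$\|h\|_r\le Ck^{|r|}\|\Pi_kF\|_0+Ck^{r-s}\|h\|_s .$$
Since $s\ge0$, these two inequalities prove (1), with $k=\lceil\lambda\rceil+n+1$. Taking $\lambda$ to be a small multiple of $\log(1/\varepsilon)$ proves the upper bound in (2).

If $Y$ is analytic, so is a solution $q$ of $\Delta_Mq=\operatorname{div}_MY_T$, and
$$\langle h,Y\rangle=\langle h\cdot\nu,Y\cdot\nu\rangle-\langle g,q\rangle .$$
Here $h\cdot\nu$ equals $N$ up to sign. By (a) and (6),
$$|\langle h,Y\rangle|\le C\big(e^{-k}\|h\|_0+e^{Ck}\delta(h)\big)\qquad(k\ge n+2).$$
Optimizing in $k$, and using $\delta(h)\le2\|h\|_0$, proves part 3 of Theorem 2.

### The lower bound

Apply Lemma 4 on the side $\Omega_\mp$ at a point of $M\setminus\overline\Sigma$. Take $z=i$, $\eta=0$ and $(\alpha,\beta)=(1,0)$. Let $V_\tau=\chi v^+$, where $\chi$ is a fixed cutoff equal to $1$ near that point, with small support disjoint from $\overline\Sigma$. The field $f^\tau=\nabla V_\tau|_M$ vanishes on $\Sigma$.

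By Lemma 4 and Cauchy's inequalities, $\Delta V_\tau=O(e^{-c\tau})$ in every $C^j(\overline{\Omega_\mp})$, and its support lies in a fixed compact set. Elliptic estimates for the Dirichlet problem give $f^\tau-G_\mp(V_\tau|_M)=O(e^{-c\tau})$ in every Sobolev norm. By (3),
$$f^\tau_\pm=O(e^{-c\tau}),\qquad f_\mp^\tau=f^\tau+O(e^{-c\tau}) \tag{11}$$
in every Sobolev norm.

In coordinates, $f^\tau=\tau e^{-i\tau x_1-\tau|x|^2}A_\tau(x)$, where $A_\tau$ is bounded in $C_c^\infty$ and $A_\tau(0)$ has a nonzero limit. Its Fourier transform is therefore
$$\tau^{1-n/2}S_\tau\big((\xi+\tau e_1)/\sqrt\tau\big),$$
where $S_\tau$ converges in the Schwartz space to a nonzero Gaussian. Hence
$$\|f^\tau\|_r\asymp\tau^{r+1-n/4}\qquad\text{for every real }r. \tag{12}$$
Take $f=f^\tau/\|f^\tau\|_s$, with $\tau$ a large multiple of $\log(1/\varepsilon)$. Then $\|f_\pm\|_0\le\varepsilon$ and $\|f_\mp\|_r\ge c\tau^{r-s}$ for small $\varepsilon$. This completes the proof of Theorem 2. ∎

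### Proof of Theorem 1

If $h\in\mathcal H_\pm$ and $\delta(h)=0$, apply (1) with $s=0$, $r=-1$, and let $\lambda\to\infty$. This gives $h=0$, which is property (U).

Thus $f_+\mapsto f_-$ is a well-defined bijection. Its graph is closed because $\mathcal L_\Sigma$ is closed. By (11) and (12), it and its inverse are unbounded. The closed graph theorem then shows that neither $\mathcal D_+$ nor $\mathcal D_-$ is closed.

For density, let $O=M\setminus\overline\Sigma$ and consider the fields $a\nu+\nabla_Mp$ with $a,p\in C_c^\infty(O)$. By (3), it suffices to show that the functions $\Lambda_\mp p\pm a$ are dense in $L^2(M)$. If $b\in L^2$ annihilates all of them, then $b=\Lambda_\mp b=0$ on $O$. The harmonic extension of $b$ to $\Omega_\mp$ is smooth up to $O$ and has zero Cauchy data there. Its extension by zero across $O$ is harmonic, so it vanishes on the connected set $\Omega_\mp$. Thus $b=0$.

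Finally, $G_\pm w+G_\mp(p-w)$ has tangential part $\nabla_Mp$ and normal part $\pm\big((\Lambda_++\Lambda_-)w-\Lambda_\mp p\big)$. This proves part 2. ∎

## 6. Smooth hypersurfaces: proof of Theorem 3

We use the standard fact that, for $\ell\ge2$, the operators $\Lambda_\pm:C^{\ell,1/2}\to C^{\ell-1,1/2}$ depend smoothly on the $C^{\ell,1/2}$ embedding. It follows from Schauder theory by pulling the Dirichlet problem back to a fixed domain, after a Kelvin transform in the exterior case.

### Generic uniqueness

Fix a metric and a countable base $(\Sigma_i)$ of nonempty open sets on the underlying manifold. Let $B_{i,m}^\pm$ be the set of embeddings for which some $w$ satisfies
$$\|w\|_1\le m,\qquad\operatorname{dist}_{L^2}(w,\mathbb C)\ge1,\qquad\Lambda_\pm w=\Delta_Mw=0\ \text{ on }\Sigma_i .$$
The norms refer to the fixed metric, and the operators to the embedding.

Every embedding without property (U) lies in one of these countably many sets. Indeed, a constant $w$ cannot violate (U), since $G_+1=0$ and, by Hopf's lemma, $\Lambda_-1>0$.

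Each $B_{i,m}^\pm$ is closed. Along a convergent sequence of embeddings, a subsequence of the functions $w$ converges weakly in $H^1$ and strongly in $L^2$. The equations pass to the limit after the self-adjoint operators are moved onto test functions.

Embeddings with analytic image are dense: approximate a defining function of $M$ by polynomials, and write the nearby zero set as a normal graph over $M$. By Theorem 1, each $B_{i,m}^\pm$ has empty interior. This proves part 1.

### Counterexamples near the sphere

Here all functions are real and invariant under the orthogonal maps fixing the $x_d$-axis pointwise. Let $\theta$ be the polar angle. Fix a sign and an integer $\ell\ge3$. We construct a nonzero element of $\mathcal H_\pm\cap\mathcal L_\Sigma$ on a smooth surface that is arbitrarily $C^\ell$-close to the unit sphere $\mathbb S$.

**Step 1: a local solution.** The function
$$U_0=\int_{\pi/2}^\theta(\sin\vartheta)^{2-d}\,d\vartheta$$
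is homogeneous of degree zero and harmonic off the axis. On the band $Z=\{|\theta-\pi/2|\le\pi/8\}\subset\mathbb S$, it satisfies $\partial_\nu U_0=\Delta_{\mathbb S}U_0=0$.

Let $\mathcal X$ be the Banach space of bounded invariant harmonic functions on
$$\mathcal O=\{\tfrac12<|x|<2,\ |\theta-\pi/2|<\pi/4\}.$$
Walsh's theorem [Ga] states that a function harmonic near a compact set with connected complement is a uniform limit there of harmonic polynomials. It applies to $\overline{\mathcal O}$, and averaging makes the polynomials invariant. So $U_0$ is a limit in $\mathcal X$ of harmonic polynomials.

Applying the same argument to the Kelvin transform of $U_0$ shows that $U_0$ is also a limit of functions harmonic on $\mathbb R^d\setminus\{0\}$ and vanishing at infinity. We use the first kind of approximant for the sign $+$ and the second for the sign $-$.

**Step 2: correcting the surface.** For small $\rho\in C^{\ell,1/2}(\mathbb S)$ let
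$$M_\rho=\{(1+\rho(\omega))\omega:\omega\in\mathbb S\},$$
and identify functions on $M_\rho$ with functions on $\mathbb S$. Let $P_\rho\phi$ be the harmonic extension of $\phi\in C^{\ell,1/2}(\mathbb S)$ to the chosen side of $M_\rho$. For $U\in\mathcal X$, put $u=U+P_\rho\phi$ and
$$\mathcal F(\rho,\phi,U)=(\partial_\nu u,\ \Delta_{M_\rho}u)|_Z\in C^{\ell-1,1/2}(Z)\times C^{\ell-2,1/2}(Z).$$
This map is smooth, and $\mathcal F(0,0,U_0)=0$.

To first order in $\rho$, the normal is $\omega-\nabla_{\mathbb S}\rho$ and the metric is $(1+2\rho)$ times the round metric. The pulled-back trace of $U_0$ does not depend on $\rho$. So the derivative of $\mathcal F$ in $(\rho,\phi)$ at $(0,0,U_0)$ is
$$(\rho,\phi)\mapsto\big(\pm\Lambda_\pm\phi-q,\ \ \Delta_{\mathbb S}\phi+(d-3)q\big)\big|_Z,\qquad q=\rho'(\theta)(\sin\theta)^{2-d}. \tag{13}$$

This map has a bounded right inverse. To see this, consider $\mathcal K=\Delta_{\mathbb S}\pm(d-3)\Lambda_\pm$. On spherical harmonics of degree $j$, its eigenvalue is $-j(j+1)$ for the sign $+$ and $-(j+d-2)(j+d-3)$ for the sign $-$. Thus $\mathcal K$ is injective on mean-zero functions. Being a compact perturbation of $\Delta_{\mathbb S}$, it is an isomorphism between the mean-zero subspaces of $C^{\ell,1/2}$ and $C^{\ell-2,1/2}$.

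Given a target $(A,B)$ for (13), extend $B+(d-3)A$ from $Z$ to a mean-zero function on $\mathbb S$, and let $\phi$ be its preimage under $\mathcal K$. Set $q=\pm\Lambda_\pm\phi-A$ on $Z$. Recover $\rho$ on $Z$ by integration and extend it to $\mathbb S$. All these operations can be chosen bounded and linear, which gives the right inverse.

By the implicit function theorem, each $U$ near $U_0$ admits $(\rho,\phi)$ with $\mathcal F(\rho,\phi,U)=0$, and $(\rho,\phi)\to0$ as $U\to U_0$. Take $U$ from Step 1. Then $u$ is harmonic on the whole chosen side of $M_\rho$, vanishes at infinity in the exterior case, and is $C^{\ell,1/2}$ up to the boundary. Over $Z$ it satisfies
$$\partial_\nu u=\Delta_{M_\rho}u=0, \tag{14}$$
and it is $C^1$-close to $U_0$. In particular, $\partial u/\partial x_d\ne0$ there.

**Step 3: smoothness over the band.** We use the partial hodograph method of [KN]. Let $R$ be the distance to the axis and $y=x_d$. Locally define a stream function $\Phi$ by
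$$\Phi_R=-R^{d-2}u_y,\qquad\Phi_y=R^{d-2}u_R .$$
It satisfies $\operatorname{div}(R^{2-d}\nabla\Phi)=0$ in the $(R,y)$-plane. By (14), both $\Phi$ and $|\nabla\Phi|$ are constant on the boundary meridian, say $\Phi=0$ and $|\nabla\Phi|=c>0$.

Since $\Phi_R\ne0$, we may write $R=R(\Phi,y)$. This $C^{3,1/2}$ function solves a quasilinear elliptic equation with smooth coefficients on one side of $\{\Phi=0\}$. Its boundary condition is
$$1+R_y^2=c^2R_\Phi^2,$$
which is oblique because $R_\Phi\ne0$. Differentiating in $y$ and iterating Schauder regularity for the oblique derivative problem gives $R\in C^\infty$ up to the boundary. Hence $\rho$ is smooth in the interior of $Z$.

**Step 4: smoothing the rest.** Choose a cutoff $0\le\chi\le1$ supported in the interior of $Z$ and equal to $1$ on a smaller open band. Choose a smooth $\rho_\varepsilon$ with $\|\rho_\varepsilon-\rho\|_{C^\ell}\le\varepsilon$, and set
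$$\tilde\rho=\chi\rho+(1-\chi)(\rho_\varepsilon\mp\varepsilon).$$
The surface $M_{\tilde\rho}$ is smooth and arbitrarily $C^\ell$-close to the sphere, hence strictly convex. Its chosen side is contained in that of $M_\rho$, and the two surfaces coincide over the smaller band. So $h=\nabla u|_{M_{\tilde\rho}}$ is a nonzero element of $\mathcal H_\pm$ that is tangent and divergence-free on that band.

On a coordinate ball in the band, the closed form $\iota_h\,dS$ has a primitive by Poincaré's lemma. Cutting off the primitive and taking its exterior derivative gives a globally tangent divergence-free field $h_0$ that equals $h$ on a smaller ball. Then $f=h-h_0$ vanishes on that ball, while $f_\mp=0$ and $f_\pm=h\ne0$. Since $\ell$ was arbitrary, this proves part 2. ∎

## References

- [BGK] L. Baratchart, C. Gerhards, A. Kegeles, *Decomposition of $L^2$-vector fields on Lipschitz surfaces: characterization via null-spaces of the scalar potential*, arXiv:2009.05337.
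- [BHLSW] L. Baratchart, D. Hardin, E. Lima, E. Saff, B. Weiss, *Characterizing kernels of operators related to thin-plate magnetizations via generalizations of Hodge decompositions*, Inverse Problems 29 (2013), 015004.
- [DKSU] D. Dos Santos Ferreira, C. Kenig, J. Sjöstrand, G. Uhlmann, *On the linearized local Calderón problem*, Math. Res. Lett. 16 (2009).
- [Ga] S. Gardiner, *Harmonic Approximation*, Cambridge University Press, 1995.
- [G] C. Gerhards, *On the unique reconstruction of induced spherical magnetizations*, Inverse Problems 32 (2016).
- [GH] C. Gerhards, X. Huang, *Spherical basis functions in Hardy spaces with localization constraints*, arXiv:2307.02220.
- [GHK] C. Gerhards, X. Huang, A. Kegeles, *Relation between Hardy components for locally supported vector fields on the sphere*, arXiv:2205.07659.
- [HGR] X. Huang, C. Gerhards, Z. Ren, *Global versus regional internal–external potential field separation*, arXiv:2603.04886.
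- [KN] D. Kinderlehrer, L. Nirenberg, *Regularity in free boundary problems*, Ann. Scuola Norm. Sup. Pisa (4) 4 (1977), 373–391.
- [LL] C. Laurent, M. Léautaud, *Quantitative unique continuation for operators with partially analytic coefficients. Application to approximate control for waves*, J. Eur. Math. Soc. 21 (2019).
- [L] O. Liess, *Antilocality of complex powers of elliptic differential operators with analytic coefficients*, Ann. Scuola Norm. Sup. Pisa (4) 9 (1982), 1–26.
- [S] J. Sjöstrand, *Singularités analytiques microlocales*, Astérisque 95 (1982).
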